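\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dmax}{\Delta_{max}}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}

\begin{document}

\title[Direct slicing for codimension-two Kakeya]{A direct slicing proof of the Kakeya estimate\\ for codimension-two planes in $\R^n$}
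\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Pang, Sethi and Wang proved that $\delta$-neighborhoods of $(n-2)$-dimensional unit cubes in $\R^n$ are essentially disjoint whenever they obey the convex Wolff axioms. Starting from the Wang--Zahl theorem in $\R^3$, they establish a sticky theorem in $\R^n$ and then carry out the reduction to the sticky case in $\R^n$. They ask whether slicing can be made to work without stickiness. We show that it can. Our proof takes a few pages and uses only the statement of the three-dimensional theorem, a greedy covering, and a count of rectangles in the plane. There is no induction on scales or on the dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:intro}

Fix $n\geq3$. A \textit{$\delta$-flake} in $\R^n$ is the $\delta$-neighborhood of an $(n-2)$-dimensional unit cube. For $n=3$ this is a \textit{$\delta$-tube}. The Kakeya problem for flakes asks whether a family of flakes can overlap heavily without crowding into a convex set.

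We use the language of \cite{GWZ,LPSW}, in which $|\cdot|$ denotes the cardinality of a finite family and the volume of a subset of Euclidean space. For a finite nonempty family $\V$ of convex bodies, crowding is measured by
\[
\Dmax(\V)\coloneqq\sup_{W}\frac1{|W|}\sum_{V\in\V,\ V\subset W}|V|,
\]
where $W$ runs over convex sets of positive volume. A \textit{shading} $Y$ assigns a measurable set $Y(V)\subset V$ to each $V\in\V$. Its union and its density are
\[
U(\V,Y)\coloneqq\bigcup_{V\in\V}Y(V),\qquad
\lambda(\V,Y)\coloneqq\frac{\sum_{V\in\V}|Y(V)|}{\sum_{V\in\V}|V|}.
\]
We write $|F|$ for the common volume of the $\delta$-flakes. This paper gives a short proof of the following theorem of Lai, Pang, Sethi and Wang.

\begin{theorem}[$(n-2)$-plane Kakeya in $\R^n$]\label{Thm:Main}
Given $\eps>0$, one can find $\eta,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, let $\F$ be a finite nonempty set of $\delta$-flakes in $B(0,n)\subset\R^n$, and let $Y$ be a shading with $\lambda(\F,Y)\geq\delta^\eta$. Then
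\[
|U(\F,Y)|\geq\delta^\eps\,\Dmax(\F)^{-1}|\F||F|.
\]
\end{theorem}

In \cite[Theorem~1.1]{LPSW} the flakes lie in the unit ball, it is assumed that $\Dmax(\F)\leq\delta^{-\eta}$, and the conclusion is $|U(\F,Y)|\geq\delta^\eps|\F||F|$. That statement follows by applying Theorem~\ref{Thm:Main} with $\eps/2$ and decreasing $\eta$ so that $\eta\leq\eps/2$.

The case $n=3$ is the theorem of Wang and Zahl \cite{WZsticky,WZassouad,WZ}, whose proof was streamlined in \cite{GWZ}. We use it in the form below. Tubes are called \textit{essentially distinct} if no two of them share more than half of their volume.

\begin{theorem}[Kakeya in $\R^3$, {\cite[Corollary~1.10]{WZ}}]\label{Thm:R3}
Given $\gamma>0$, there are $K\geq1$ and $c>0$ with the following property. Let $0<\rho\leq1/2$, let $\T$ be a nonempty set of essentially distinct $\rho$-tubes in the unit ball of $\R^3$, and let $Y$ be a shading. Then
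\[
|U(\T,Y)|\geq c\,\rho^\gamma\,\lambda(\T,Y)^K\,\Dmax(\T)^{-1}|\T||T|.
\]
\end{theorem}

In \cite{WZ} the quantity $\Dmax$ is written $C_{KT\text{-}CW}$, and the estimate is stated for small $\rho$ with $c=1$. For $\rho$ bounded below it is trivial, because $|U(\T,Y)|\geq\lambda(\T,Y)|T|$ and $|\T||T|\leq\Dmax(\T)|B(0,1)|$.

Apart from John's ellipsoid theorem, Theorem~\ref{Thm:R3} is the only result we quote. The three-dimensional theorem is also an input in \cite{LPSW}. It cannot be avoided: as noted there, the estimate for any $n\geq4$ implies the estimate for $n=3$ by taking products.

The corresponding problem in codimension one is solved by C\'ordoba's $L^2$ argument \cite{Cordoba}. In codimension two, Rogers \cite{Rogers} studied subsets of $\R^4$ containing a translate of each plane from a curved two-parameter family, and proved that their dimension is at least $7/2$. Lai, Pang, Sethi and Wang raised this to $4$ by means of Theorem~\ref{Thm:Main}. Unions of $k$-planes with no nonconcentration hypothesis are treated in \cite{HKM,Gan}.

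To our knowledge, the proof in \cite{LPSW} is the only earlier proof of Theorem~\ref{Thm:Main} for $n\geq4$. Its first half (Sections~6--11) treats sticky families. It develops self-similarity, planiness and graininess for extremal families, and combines them with slicing and an induction on $n$. Its second half (Sections~12--16) extends the reduction to the sticky case in \cite{GWZ} from tubes to flakes. In \cite[Section~1.1]{LPSW} the authors ask for a slicing proof that applies to arbitrary families. Our argument answers this question and replaces both halves.

\subsection{Overview of the Proof}
Put $d=n-2$, and view each flake as a neighborhood of the graph of an affine map $A\colon\R^d\to\R^2$. Above a point $t_0\in\R^d$, the union of the flakes has a planar fiber. Above a line through $t_0$ with direction $v$, it has a three-dimensional slice, in which the flakes become tubes.

These tubes need not satisfy the Wolff axioms, and we do not try to show that they do. Instead we use Theorem~\ref{Thm:R3} in a dual form, which needs no such hypothesis: any family of tubes can be sorted into convex sets whose total volume is about the volume of the union of the tubes. Taking cross-sections at $t_0$, we get a nearly disjoint cover of the fiber by rectangles. Each rectangle $R$ determines both $A(t_0)$ and the derivative $\partial_vA$, up to an error of the shape of $R$, for all the maps $A$ assigned to it.

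Each direction $v$ gives a cover of the \textit{same} planar set. Suppose that $d$ independent directions give nearly the same cover. Then each rectangle determines all the derivatives of $A$. The flakes are thereby sorted into convex subsets of $\R^n$ whose total volume is about that of their union, and the definition of $\Dmax$ finishes the proof.

Two covers can differ in the areas of their rectangles, or because their rectangles cross. We deal with the areas by starting from many more than $d$ directions and pigeonholing. Frequent crossings force the fiber to be dense in larger discs. We rule this out at the start, by thickening the flakes to a scale above which the density of the fiber decays.

Several ingredients come from earlier work. Slicing flakes by $3$-planes, grouping the tubes of a slice into convex sets, and using several transverse families of slices are ideas of \cite[Sections~9--10]{LPSW}. There, different slices are related through the plane map of a sticky family. Our covering lemma uses the greedy selection from the factoring lemma \cite[Proposition~4.6]{WZ}, \cite[Lemma~4.1]{GWZ}, analyzed as in the classical set cover problem \cite{Lovasz}. The choice of scale is the device behind Wolff's two-ends reduction \cite{Wolff} and the biased factoring of \cite[Section~9]{GWZ}. The count of crossings is C\'ordoba's computation, and a similar split into transverse and tangential cases occurs in \cite{WZ,GWZ}. The new step is the comparison of covers within a single fiber (Proposition~\ref{Prop:compare}), which makes stickiness unnecessary.

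\subsection{Organization of the paper}
Section~\ref{Sec:notation} fixes notation and restates the problem for affine maps (Theorem~\ref{Thm:graphs}). Section~\ref{Sec:cover} proves the dual form of Theorem~\ref{Thm:R3}, and Section~\ref{Sec:rect} contains the planar argument. Section~\ref{Sec:slicing} combines the two to prove Theorem~\ref{Thm:graphs}, and Section~\ref{Sec:main} returns to flakes. Section~\ref{Sec:apps}, which is not needed for Theorem~\ref{Thm:Main}, discusses the applications given in \cite{LPSW}.

\section{Notation and Definitions}\label{Sec:notation}

Throughout, $d=n-2$ and $D$ is the closed unit ball of $\R^d$. Balls and neighborhoods are closed, and $\norm{\cdot}$ is the Euclidean norm. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $n$ and $\eps$ (in Section~\ref{Sec:cover}, only on $\gamma$). The notation $X\sim Y$ means $X\lesssim Y\lesssim X$. The scale $\delta$ is always small in terms of $n$ and $\eps$.

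\subsection{Rectangles}
A \textit{rectangle} is a closed rectangle in $\R^2$ that is \textit{centered at the origin}, with any orientation. If its sides are $a\leq b$, we call $a$ its \textit{width} and $b$ its \textit{length}. For a square we decide once and for all which side is the short one. By John's theorem,
\begin{equation}\label{Eq:John}
\text{every convex body $G=-G\subset\R^2$ lies in a rectangle of area at most $3|G|$.}
\end{equation}

\subsection{Affine maps and clusters}
For an affine map $A\colon\R^k\to\R^2$, put $\norm A\coloneqq\max_{\norm t\leq1}\norm{A(t)}$. The linear part of $A$ has operator norm at most $\norm A$. Only $k=1$ and $k=d$ will occur.

\begin{definition}\label{Def:cluster}
Let $R$ be a rectangle. A set $P$ of affine maps is an \textit{$R$-cluster} if
\[
A(t)-A'(t)\in R\qquad\text{whenever $A,A'\in P$ and $\norm t\leq1$.}
\]
Let $\nu$ be a finitely supported probability measure on affine maps $\R^d\to\R^2$. Its \textit{Frostman constant} $C_F(\nu)$ at scale $\delta$ is the least number such that
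\[
\nu(P)\leq C_F(\nu)|R|
\]
for every rectangle $R$ of width at least $\delta$ and every $R$-cluster $P$.
\end{definition}

The role of a flake is played by the set
\[
N(A)\coloneqq\{(t,y)\in D\times\R^2:\norm{y-A(t)}\leq\delta/2\}.
\]
Theorem~\ref{Thm:Main} will follow from the next statement by a change of coordinates.

\begin{theorem}\label{Thm:graphs}
Given $0<\eps<1$, there is $\eta>0$ such that the following is true for small $\delta$. Let $(A_i)_{i\in I}$ be a finite nonempty family of affine maps $\R^d\to\R^2$ with $\norm{A_i}\leq1$, repetitions allowed. Let $\nu$ be the distribution of $A_i$ for a uniformly chosen $i\in I$. If the measurable sets $Y_i\subset N(A_i)$ satisfy $\sum_i|Y_i|\geq\delta^{2+\eta}|I|$, then
\[
\Big|\bigcup_{i\in I}Y_i\Big|\geq\delta^{(3d+2)\eps}\,C_F(\nu)^{-1}.
\]
\end{theorem}

\section{Organizing tubes by convex sets}\label{Sec:cover}

This section contains our only use of Theorem~\ref{Thm:R3}. The lemma makes no separation or nonconcentration assumption.

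\begin{lem}[Covering lemma]\label{Lem:cover}
Let $\gamma>0$, let $K$ be given by Theorem~\ref{Thm:R3}, and let $0<\rho\leq4$ and $0<\lambda\leq1$. Let $\cL$ be a finite set of affine maps $\R\to\R^2$ of norm at most $3$. Suppose that $E\subset\R\times\R^2$ is measurable and that
\[
\big|E\cap\{(s,y):|s|\leq1,\ \norm{y-\ell(s)}\leq\rho\}\big|\geq\lambda\rho^2
\qquad\text{for all }\ell\in\cL.
\]
Then $\cL$ can be partitioned into sets $P$, each an $R_P$-cluster for a rectangle $R_P$ of width at least $\rho$, so that
\[
\sum_P|R_P|\lesssim\rho^{-2\gamma}\lambda^{-K}|E|.
\]
\end{lem}

\begin{proof}
For $\ell\in\cL$, take the segment of length $20$ on the graph of $\ell$ with midpoint $(0,\ell(0))$, and let $T_\ell$ be its $\rho$-neighborhood. Then
\[
\{(s,y):|s|\leq1,\ \norm{y-\ell(s)}\leq\rho\}\subset T_\ell\subset
\{(s,y):|s|\leq14,\ \norm{y-\ell(s)}\leq4\rho\}.
\]
After a dilation by $1/20$, the $T_\ell$ are $(\rho/20)$-tubes in the unit ball. Each shading $T_\ell\cap E$ has density $\gtrsim\lambda$.

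If $T_\ell$ and $T_{\ell'}$ share more than half of their volume, then $\norm{\ell(s)-\ell'(s)}\leq8\rho$ on a subinterval of $[-14,14]$ of length $\gtrsim1$. This forces $\norm{\ell-\ell'}\leq C_0\rho$ for an absolute constant $C_0$. Let $\cL_0\subset\cL$ be a maximal subset with pairwise distances greater than $C_0\rho$. Then $\T_0\coloneqq\{T_\ell:\ell\in\cL_0\}$ is essentially distinct, and $|\T_0|\lesssim\rho^{-4}$.

We now remove tubes greedily. Suppose that $\T_i\subset\T_0$ has been defined and is nonempty. Theorem~\ref{Thm:R3} gives
\[
\Dmax(\T_i)\gtrsim\rho^\gamma\lambda^K|\T_i||T|/|E|.
\]
Hence there is a convex body $W_i$ containing $m_i\geq1$ tubes of $\T_i$, with
\[
|W_i|\lesssim\rho^{-\gamma}\lambda^{-K}|E|\,\frac{m_i}{|\T_i|}.
\]
Delete these $m_i$ tubes to obtain $\T_{i+1}$, and continue until no tube is left. Since $\sum_im_i/|\T_i|\leq\sum_{k=1}^{|\T_0|}1/k\lesssim\rho^{-\gamma}$, we get
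\begin{equation}\label{Eq:sumW}
\sum_i|W_i|\lesssim\rho^{-2\gamma}\lambda^{-K}|E|.
\end{equation}

It remains to replace $W_i$ by a rectangle. The set $G_i\coloneqq\{y:(0,y)\in W_i-W_i\}$ is a symmetric convex body containing $B(0,\rho)$. It contains $\ell(s)-\ell'(s)$ whenever $T_\ell,T_{\ell'}\subset W_i$ and $|s|\leq1$. For such an $\ell$, the body $W_i-W_i$ contains the cone with base $\{0\}\times G_i$ and apex $(1,\ell(1)-\ell(0))$. Therefore $|G_i|\leq3|W_i-W_i|\lesssim|W_i|$, the last step by John's theorem. By \eqref{Eq:John}, $(1+2C_0)G_i$ lies in a rectangle $R_i$ with $|R_i|\lesssim|W_i|$.

Assign to each $\ell\in\cL$ an element of $\cL_0$ within distance $C_0\rho$. Put $\ell$ in $P_i$ if the tube of that element was deleted at step $i$. Then $P_i$ is an $R_i$-cluster, because $G_i+B(0,2C_0\rho)\subset R_i$. The lemma now follows from \eqref{Eq:sumW}.
\end{proof}

\section{Geometry of rectangles}\label{Sec:rect}

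\subsection{Crossing rectangles}
For a rectangle $R$ and an integer $k\geq0$, let $R^{(k)}$ be obtained from $R$ by multiplying its short side by $2^k$ and its long side by $2$. Thus $R\subset R^{(0)}\subset R^{(1)}\subset\cdots$ and $|R^{(k)}|=2^{k+1}|R|$.

\begin{lem}\label{Lem:cross}
Let $R$ have width $a$ and length $b$, and let $R'$ be a rectangle of length at most $b$. Then there is a least $k\geq0$ with $R'\subset R^{(k)}$. For this $k$, the width of $R^{(k)}$ is at least $2^{k-1}a$, and
\[
|R\cap R'|\leq2^{3-k}|R'|.
\]
\end{lem}

\begin{proof}
Choose coordinates with $R=[-a/2,a/2]\times[-b/2,b/2]$. Since $R'\subset B(0,b)$, the integer $k$ exists. Both claims are clear if $k=0$. If $k\geq1$, then $R'$ contains a point $z$ whose first coordinate exceeds $2^{k-2}a$. Hence $2b>2^{k-1}a$, which gives the bound on the width. Let $h$ be the length of the chord of $R'$ along the second axis. By symmetry and convexity, no parallel chord is longer, so $|R\cap R'|\leq ah$. The triangle spanned by this chord and $z$ lies in $R'$, so $|R'|\geq2^{k-3}ah$.
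\end{proof}

\subsection{Comparing covers of one fiber}
Here and in Section~\ref{Sec:slicing}, we fix $0<\eps<1$ and put
\[
\kappa\coloneqq\delta^{-\eps^2/6},\qquad M\coloneqq d\lceil2/\eps\rceil.
\]
We also fix vectors $v_1,\dots,v_M\in\R^d$ of norm $2$, any $d$ of which are linearly independent. For instance, $v_j$ can be a multiple of $(1,j,\dots,j^{d-1})$.

In the next proposition, $1/\mu$ plays the role of the area of the fiber above $t_0$. Hypothesis (b) says that the density of the fiber decays above the scale $\rho$. Hypothesis (c) is what Lemma~\ref{Lem:cover} will provide in the slice with direction $v_j$.

\begin{proposition}\label{Prop:compare}
Let $\nu$ be a finitely supported probability measure on affine maps $\R^d\to\R^2$, and let $\cB$ be a subset of its support. Let $t_0\in D$, $\rho\geq\delta$ and $\mu\geq\kappa$. Assume the following.
\begin{enumerate}[label={\rm(\alph*)}]
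\item $\nu(\cB)\geq\kappa^{-1}$.
\item For every rectangle $S$ of width $w\geq\rho$ and every $y\in\R^2$,
\[
\nu\{A\in\cB:A(t_0)\in y+S\}\leq64\mu(\rho/w)^\eps|S|.
\]
\item For each $1\leq j\leq M$ there are a partition $\PP_j$ of $\cB$ and rectangles $R_P$, $P\in\PP_j$, of width at least $\rho$, such that $\sum_{P\in\PP_j}|R_P|\leq\kappa/\mu$ and
\[
A(t)-A'(t)\in R_P\qquad\text{for }A,A'\in P\in\PP_j\text{ and }t\in\{t_0,t_0+v_j\}.
\]
\end{enumerate}
Then $\mu\lesssim\delta^{-(3d-1)\eps}C_F(\nu)$.
\end{proposition}

\begin{proof}
We call the members of the partitions \textit{cells}, and regard cells from different partitions as different. Thus each $A\in\cB$ lies in exactly $M$ cells, and the sum of $|R_P|$ over all cells is $\lesssim\kappa/\mu$.

\smallskip
{\bf Step (A): light cells.} Call a cell $P$ \textit{heavy} if $\nu(P)\geq\kappa^{-3}\mu|R_P|$, and \textit{light} otherwise. The light cells have total measure $\lesssim\kappa^{-2}$.

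Let $P$ be heavy. A \textit{neighbor} of $P$ is a heavy cell $P'$ such that $P\cap P'\neq\varnothing$ and the length of $R_{P'}$ is at most that of $R_P$. Let $\mathcal N_k(P)$ be the set of neighbors for which $k$ is the least nonnegative integer with $R_{P'}\subset R_P^{(k)}$. We claim that
\begin{equation}\label{Eq:packing}
\sum_{P'\in\mathcal N_k(P)}|R_{P'}|\lesssim\kappa^3\,2^{(1-\eps)k}|R_P|.
\end{equation}
We may assume that $\mathcal N_k(P)\neq\varnothing$. Fix $A_0\in P$. If $A\in P'\in\mathcal N_k(P)$, then comparing both $A$ and $A_0$ with an element of $P\cap P'$ gives
\[
A(t_0)-A_0(t_0)\in R_{P'}+R_P\subset2R_P^{(k)}.
\]
By Lemma~\ref{Lem:cross}, the rectangle $2R_P^{(k)}$ has width at least $2^k\rho$. Since each $A$ lies in only $M$ cells, (b) gives
\[
\sum_{P'\in\mathcal N_k(P)}\nu(P')\lesssim\mu\,2^{-\eps k}\,2^k|R_P|.
\]
The cells $P'$ are heavy, so \eqref{Eq:packing} follows.

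\smallskip
{\bf Step (B): crossings.} Let $P'\in\mathcal N_k(P)$. The points $A(t_0)$ with $A\in P\cap P'$ lie in a translate of $R_P\cap R_{P'}$, which is a symmetric convex body containing $B(0,\rho/2)$. By \eqref{Eq:John}, (b) and Lemma~\ref{Lem:cross},
\[
\nu(P\cap P')\lesssim\mu|R_P\cap R_{P'}|\lesssim\mu2^{-k}|R_{P'}|.
\]
Let $k_0$ be the largest integer with $2^{k_0}\leq\delta^{-\eps}$. We call $P\cap P'$ a \textit{crossing} if $k>k_0$. By \eqref{Eq:packing}, the total measure of the crossings is
\[
\lesssim\sum_{P\text{ heavy}}\ \sum_{k>k_0}\mu\kappa^3\,2^{-\eps k}|R_P|
\lesssim\kappa^4\delta^{\eps^2}=\kappa^{-2}.
\]
Remove all light cells and all crossings from $\cB$, and call the remaining set $\cB'$. By (a), we have $\nu(\cB')\geq\kappa^{-1}/2$ for small $\delta$.

\smallskip
{\bf Step (C): covering $\cB'$ by clusters.} A \textit{companion} of a heavy cell $P$ is a cell $P'\in\bigcup_{k\leq k_0}\mathcal N_k(P)$ with $|R_{P'}|\geq\delta^\eps|R_P|$. Summing \eqref{Eq:packing} over $k\leq k_0$ shows that $P$ has $\lesssim\kappa^3\delta^{-2\eps}$ companions.

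Let $A\in\cB'$. The rectangles of the $M$ cells containing $A$ have areas in $[\rho^2,\kappa/\mu]\subset[\delta^2,1]$. This range is covered by $\lceil2/\eps\rceil$ intervals of the form $[\delta^\eps x,x]$, so $d$ of the areas lie in one such interval. Among the corresponding $d$ cells, let $P$ have the longest rectangle. Since $A$ lies in no light cell and in no crossing, the other $d-1$ cells are companions of $P$. Hence $\cB'$ is covered by the sets
\[
Q=P\cap P_2\cap\dots\cap P_d,
\]
where $P$ is heavy, $P_2,\dots,P_d$ are companions of $P$, and the $d$ cells come from $d$ different partitions.

Fix such a set $Q$, let $J$ be the set of indices of these $d$ partitions, and put $S=R_P^{(k_0)}$. The rectangles of all $d$ cells lie in $S$. So for $A,A'\in Q$, the affine map $g=A-A'$ satisfies $g(t_0)\in S$ and $g(t_0+v_j)\in S$ for all $j\in J$. Any $t\in D$ can be written as $t_0+\sum_{j\in J}c_jv_j$ with $|c_j|\lesssim1$, and then
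\[
g(t)=g(t_0)+\sum_{j\in J}c_j\big(g(t_0+v_j)-g(t_0)\big)\in CS
\]
for a constant $1\leq C\lesssim1$. Thus $Q$ is a $CS$-cluster, and $\nu(Q)\lesssim C_F(\nu)\delta^{-\eps}|R_P|$. Summing over all $Q$, we obtain
\[
\kappa^{-1}\lesssim\nu(\cB')\lesssim(\kappa^3\delta^{-2\eps})^{d-1}\,C_F(\nu)\,\delta^{-\eps}\,\frac\kappa\mu.
\]
Therefore $\mu\lesssim\kappa^{3d-1}\delta^{-(2d-1)\eps}C_F(\nu)$. This proves the proposition, since $\kappa^3\leq\delta^{-\eps}$.
\end{proof}

\section{A direct slicing argument}\label{Sec:slicing}

In this section we prove Theorem~\ref{Thm:graphs}. Put $\gamma=\eps^2/20$, let $K$ be given by Theorem~\ref{Thm:R3}, and put $\eta=\gamma/(3K)$.

Let $\cA$ be the support of $\nu$, and let $\bar\nu$ be the product of $\nu$ and Lebesgue measure on $\cA\times D$. As $\cA$ is finite, all the sets defined below are Borel. Since $\cA$ is a $[-2,2]^2$-cluster, we have $C_F(\nu)\geq1/16$. For $t\in D$, let $\nu_t$ be the image of $\nu$ under $A\mapsto A(t)$. It is a probability measure on the unit disc. Define the density
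\[
\theta_r(A,t)\coloneqq r^{-2}\,\nu_t\big(B(A(t),r)\big)
\]
and the high-multiplicity set
\[
\Omega_0\coloneqq\{(A,t)\in\cA\times D:\theta_\delta(A,t)>\delta^{-(3d+1)\eps}C_F(\nu)\}.
\]

\begin{proposition}\label{Prop:mult}
For small $\delta$, we have $\bar\nu(\Omega_0)\leq\delta^\eta/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:graphs} assuming Proposition~\ref{Prop:mult}]
Delete from each $Y_i$ the points $(t,y)$ with $(A_i,t)\in\Omega_0$. The fibers of $N(A_i)$ have area less than $\delta^2$, so this lowers $\sum_i|Y_i|$ by at most $\delta^2|I|\bar\nu(\Omega_0)$. The remaining sum is therefore at least $\delta^{2+\eta}|I|/2$.

Suppose that $(t,y)$ remains in $Y_i$. Any $i'$ with $(t,y)\in Y_{i'}$ satisfies $\norm{A_{i'}(t)-A_i(t)}\leq\delta$. The number of such $i'$ is at most
\[
\delta^2|I|\,\theta_\delta(A_i,t)\leq\delta^{2-(3d+1)\eps}C_F(\nu)|I|.
\]
Dividing, we get $|\bigcup_iY_i|\geq\frac12\delta^{\eta+(3d+1)\eps}C_F(\nu)^{-1}$. This suffices because $\eta<\eps$.
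\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:mult}]
Suppose that $\bar\nu(\Omega_0)>\delta^\eta/2$. We will construct $\rho$, $\mu$, $t_0$ and $\cB$ that contradict Proposition~\ref{Prop:compare}.

\smallskip
{\bf Step (i): choosing the scale.} For $(A,t)\in\Omega_0$, let $\rho=\rho(A,t)$ be the smallest maximizer of $r^\eps\theta_r(A,t)$ over $r\in\{\delta,2\delta,4\delta,\dots\}$. For $r\geq2$ this function equals $r^{\eps-2}$, so $\rho$ exists and $\rho<4$. Comparing with $r=\delta$ gives
\[
\tfrac14\delta^{-3d\eps}C_F(\nu)\leq\theta_\rho(A,t)\leq\delta^{-2}.
\]
Thus there are $\lesssim\log^2(1/\delta)$ possibilities for $\rho$ and the dyadic size of $\theta_\rho$. By pigeonholing, there is a set $\Omega\subset\Omega_0$ with $\bar\nu(\Omega)\geq\delta^{2\eta}$ on which $\rho$ is constant and $\mu\leq\theta_\rho<2\mu$, where
\begin{equation}\label{Eq:mu}
\mu\gtrsim\delta^{-3d\eps}C_F(\nu).
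\end{equation}
In particular, $\mu\geq\kappa$. For every $(A,t)\in\Omega$ we have
\begin{align}
\nu_t\big(B(A(t),\rho)\big)&\geq\mu\rho^2,\label{Eq:lower}\\
\nu_t\big(B(A(t),r)\big)&\leq8\mu\rho^\eps r^{2-\eps}\qquad\text{for all }r\geq\delta.\label{Eq:upper}
\end{align}
The second bound follows from the maximizing property of $\rho$, after rounding $r$ up to a number of the form $2^k\delta$.

For $t\in\R^d$, let $E_t$ be the union of the discs $B(A(t),\rho)$ with $(A,t)\in\Omega$. By \eqref{Eq:lower}, a maximal disjoint collection of these discs has at most $(\mu\rho^2)^{-1}$ members. Their triples cover $E_t$, so
\begin{equation}\label{Eq:fiber}
|E_t|\lesssim1/\mu\qquad\text{for every }t.
\end{equation}

\smallskip
{\bf Step (ii): choosing the fiber.} Call a pair $(A,t)\in\Omega$ \textit{rich} if
\begin{equation}\label{Eq:rich}
|\{s\in\R:(A,t+sv_j)\in\Omega\}|\geq\delta^{3\eta}\qquad\text{for all }1\leq j\leq M.
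\end{equation}
Fix $A$, $j$ and a line parallel to $v_j$. The left side of \eqref{Eq:rich} is the same for all $t$ on this line. Hence the points $t$ of the line for which $(A,t)\in\Omega$ and the $j$-th inequality fails form a set of length at most $2\delta^{3\eta}$. By Fubini's theorem, the pairs in $\Omega$ that are not rich have measure $\lesssim\delta^{3\eta}$. So the rich pairs have measure at least $\delta^{2\eta}/2$, and there is $t_0\in D$ such that
\[
\cB\coloneqq\{A\in\cA:(A,t_0)\text{ is rich}\}
\]
satisfies $\nu(\cB)\gtrsim\delta^{2\eta}$. Since $2\eta<\eps^2/6$, hypothesis (a) of Proposition~\ref{Prop:compare} holds.

A translate of a rectangle $S$ of width $w\geq\rho$ is covered by at most $2|S|/w^2$ squares of side $w$. If one of these squares contains a point $A(t_0)$ with $A\in\cB$, then it lies in $B(A(t_0),2w)$. By \eqref{Eq:upper}, its $\nu_{t_0}$-measure is at most $32\mu\rho^\eps w^{2-\eps}$. This gives hypothesis (b).

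\smallskip
{\bf Step (iii): slicing.} Fix $j$. For $A\in\cB$, the map $\ell_A(s)\coloneqq A(t_0+sv_j)$ has norm at most $3$. By \eqref{Eq:fiber}, the set
\[
E\coloneqq\{(s,y):|s|\leq1,\ y\in E_{t_0+sv_j}\}
\]
has volume $\lesssim1/\mu$. If $(A,t_0+sv_j)\in\Omega$, then $|s|\leq1$, because $t_0$ and $t_0+sv_j$ lie in $D$ and $\norm{v_j}=2$. For such $s$ we have $\{s\}\times B(\ell_A(s),\rho)\subset E$. So by \eqref{Eq:rich}, Lemma~\ref{Lem:cover} applies to $\{\ell_A:A\in\cB\}$ with $\lambda=\delta^{3\eta}$. Pulling its partition back under $A\mapsto\ell_A$, we obtain a partition $\PP_j$ of $\cB$ and rectangles $R_P$ of width at least $\rho$ with
\[
\sum_{P\in\PP_j}|R_P|\lesssim\rho^{-2\gamma}\delta^{-3\eta K}\mu^{-1}\leq\delta^{-3\gamma}\mu^{-1}.
\]
Since $3\gamma<\eps^2/6$, the sum is at most $\kappa/\mu$ for small $\delta$. The cluster property at $s=0$ and $s=1$ gives the rest of hypothesis (c).

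Proposition~\ref{Prop:compare} now yields $\mu\lesssim\delta^{-(3d-1)\eps}C_F(\nu)$. For small $\delta$, this contradicts \eqref{Eq:mu}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:main}

We may assume that $\eps<1$. Let $\eta_0$ be given by Theorem~\ref{Thm:graphs} for $\eps_0=\eps/(3d+3)$, and put $\eta=\eta_0/2$.

Consider the orthogonal projections from a $d$-plane in $\R^n$ to the $\binom n2$ coordinate $d$-planes. By the Cauchy--Binet formula, the squares of their Jacobians sum to $1$. Hence every $d$-plane is the graph of an $n$-Lipschitz affine map over some coordinate $d$-plane. After pigeonholing and permuting the coordinates, we find $\F'\subset\F$ with
\[
\sum_{F\in\F'}|Y(F)|\gtrsim\delta^{2+\eta}|\F|
\]
whose central planes are all graphs of this kind over the first $d$ coordinates.

Divide the first $d$ coordinates by $n$, and the last two by a large constant depending on $n$. This linear map preserves $\Dmax$ and multiplies all volumes by one constant, so we keep the same names for the images. Each $F\in\F'$ now has volume $\sim\delta^2$ and lies in $N(A_F)$ for an affine map with $\norm{A_F}\leq1$. Let $\nu$ be the distribution of $A_F$ for a uniformly chosen $F\in\F'$.

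Let $P$ be an $R$-cluster, where $R$ has width at least $\delta$, and fix $A\in P$. Every $F\in\F'$ with $A_F\in P$ lies in the convex set
\[
\{(t,y):t\in D,\ y-A(t)\in2R\},
\]
whose volume is $\sim|R|$. Thus $\nu(P)|\F'||F|\lesssim\Dmax(\F)|R|$. Since $|\F'|\gtrsim\delta^\eta|\F|$, it follows that
\[
C_F(\nu)^{-1}\gtrsim\delta^\eta\,\Dmax(\F)^{-1}|\F||F|.
\]
For small $\delta$ we have $\sum_{F\in\F'}|Y(F)|\geq\delta^{2+\eta_0}|\F'|$, so Theorem~\ref{Thm:graphs} gives
\[
|U(\F,Y)|\gtrsim\delta^{(3d+2)\eps_0+\eta}\,\Dmax(\F)^{-1}|\F||F|.
\]
The choice made in Section~\ref{Sec:slicing} has $\eta_0<\eps_0$, so the exponent is less than $\eps$. This proves Theorem~\ref{Thm:Main}.\qed

\section{Applications}\label{Sec:apps}

\subsection{Rogers-type Kakeya sets}
In \cite[Section~17.1]{LPSW} it is shown that a subset of $\R^n$ has Hausdorff dimension $n$ if it contains a translate of every $(n-2)$-plane from a two-parameter family that is curved in Rogers' sense. That deduction relies on the statement of Theorem~\ref{Thm:Main} and not on its proof. So this result of Lai, Pang, Sethi and Wang also no longer depends on a sticky theorem in $\R^n$.

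\subsection{Kakeya for planks}
The Katz--Tao and Frostman estimates for planks in \cite[Section~17.2]{LPSW} are obtained there from lemmas developed for the reduction to the sticky case. They can also be derived from Theorem~\ref{Thm:graphs}, by filling each plank with flakes. We state the two estimates as one inequality.

\begin{theorem}\label{Thm:planks}
Given $\eps>0$, one can find $\eta,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $\delta\leq b\leq1$. Let $\LL$ be a finite nonempty set of $\delta\times b\times1\times\dots\times1$ boxes in $B(0,n)$, and let $Y$ be a shading with $\lambda(\LL,Y)\geq\delta^\eta$. Then
\[
|U(\LL,Y)|\geq\delta^\eps\,\Dmax(\LL)^{-1}|\LL||L|.
\]
\end{theorem}

\begin{proof}
Take $\eps_0,\eta_0,\eta$ as in Section~\ref{Sec:main}, and put $m=\lceil b/\delta\rceil$, so that $|L|\sim m\delta^2$. Apply the normalization of that section to the central $d$-planes of the boxes. We get $\LL'\subset\LL$ with $\sum_{L\in\LL'}|Y(L)|\gtrsim\delta^\eta|\LL||L|$. For each $L\in\LL'$ we get an affine map $A_L$ with $\norm{A_L}\leq1/2$ and, from the side of length $b$, a vector $u_L\in\R^2$ with $\norm{u_L}\leq\delta/20$. Every $(t,y)\in L$ satisfies $t\in D$ and
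\[
\norm{y-A_L(t)-\sigma u_L}\leq\delta/4\qquad\text{for some }\sigma\in[-m,m].
\]
Let $t_1$ be the first coordinate of $t$. For integers $|i|\leq2m$ and $|j|\leq m$, put
\[
A_{L,i,j}(t)\coloneqq A_L(t)+(i+jt_1)u_L,\qquad Y_{L,i,j}\coloneqq Y(L)\cap N(A_{L,i,j}).
\]
These $\sim m^2|\LL'|$ maps have norm at most $1$. For each $j$, the sets $N(A_{L,i,j})$ cover $L$, so $\sum_{i,j}|Y_{L,i,j}|\geq m|Y(L)|$. Hence Theorem~\ref{Thm:graphs} applies to this family. Let $\nu$ be its distribution.

Let $P$ be an $R$-cluster, where $R$ has width at least $\delta$, and fix $A\in P$. Suppose that $L$ contributes a map to $P$, and let $h$ be the largest integer in $[1,4m]$ with $hu_L\in R$. If $A_{L,i,j},A_{L,i',j'}\in P$, then evaluating at $t=(\pm1,0,\dots,0)$ gives $|i-i'|,|j-j'|\leq h$. So $L$ contributes $\lesssim h^2$ pairs $(i,j)$. Moreover,
\[
L\subset\{(t,y):t\in D,\ y-A(t)\in(12m/h)R\}.
\]
The number of contributing boxes with $h$ in a given dyadic range is therefore $\lesssim\Dmax(\LL)(m/h)^2|R|/|L|$. Summing over the dyadic ranges, we get
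\[
C_F(\nu)\lesssim\log(1/\delta)\,\frac{\Dmax(\LL)}{|\LL'||L|}.
\]
Since $|\LL'|\gtrsim\delta^\eta|\LL|$ and $(3d+2)\eps_0+\eta<\eps$, the theorem follows.
\end{proof}

\end{document}
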